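\documentclass[10pt,journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{property}{Property}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Nt}{n_\mathrm{t}}
\newcommand{\Nr}{n_\rr}
\newcommand{\Ne}{n_\ee}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
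\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bPh}{\mathbf{\Phi}}
\newcommand{\bTh}{\mathbf{\Theta}}
\newcommand{\bSi}{\mathbf{\Sigma}}
\newcommand{\oK}{\bar{\bK}}
\newcommand{\oPh}{\bar{\bPh}}
\newcommand{\Hr}{\bH_\rr}
\newcommand{\He}{\bH_\ee}
\newcommand{\Fr}{\bF_\rr}
\newcommand{\Fe}{\bF_\ee}
\newcommand{\cKP}{\mathcal{K}_P}
\newcommand{\cKPh}{\mathcal{K}_\Phi}
\newcommand{\rvm}{\mathsf{m}}
\newcommand{\rvs}{\mathsf{s}}
\newcommand{\rvv}{\mathsf{v}}
\newcommand{\rvw}{\mathsf{w}}
\newcommand{\rvx}{\mathsf{x}}
\newcommand{\rvy}{\mathsf{y}}
\newcommand{\rvz}{\mathsf{z}}
\newcommand{\yr}{\rvy_\rr}
\newcommand{\ye}{\rvy_\ee}
\newcommand{\zr}{\rvz_\rr}
\newcommand{\ze}{\rvz_\ee}
\newcommand{\zv}{\rvz_\mathrm{v}}

\begin{document}

\title{The MIMOME Wiretap Channel:\\
A Short Proof of the Secrecy Capacity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
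\maketitle

\begin{abstract}
A theorem of Khisti and Wornell identifies the secrecy capacity of the
multi-antenna Gaussian wiretap channel with the saddle value of a
convex-concave minimax problem, and shows that Gaussian codebooks
attain it.  A short proof of the full theorem is given, for arbitrary
channel matrices.

The converse rests on one auxiliary channel output, built from the
first-order conditions for the best Gaussian input.  This output and
the eavesdropper's observation together suffice to simulate the
intended receiver.  Under the best Gaussian input, it is white and
independent of the eavesdropper's observation.  The converse thereby
reduces to the maximum entropy inequality.  It needs no minimax
theorem, no extremal inequality for differences of entropies, and no
approximation of the channel matrices, and it produces the worst noise
correlation explicitly.
\end{abstract}

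\section{Introduction}

\IEEEPARstart{A}{ntenna} arrays let a sender steer its signal toward
one receiver and away from another, and so they can provide secrecy as
well as rate.  The limits of this ability are described by the wiretap
channel of Wyner \cite{wyner}.  Csisz\'ar and K\"orner \cite{ck} found
the secrecy capacity of the general discrete memoryless channel, and
Leung-Yan-Cheong and Hellman \cite{lh} found that of the scalar
Gaussian channel.

This paper concerns the Gaussian channel in which the sender, the
intended receiver, and the eavesdropper all have several antennas,
known as the multi-input, multi-output, multi-eavesdropper (MIMOME)
channel.  The difficulty lies in the converse.  In general neither
receiver is a degraded version of the other, and even for Gaussian
inputs the secrecy rate is not concave in the input covariance.

The capacity was determined by Khisti and Wornell \cite{kw2} and,
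independently, by Oggier and Hassibi \cite{oh}.  Both start from an
upper bound of Sato's type \cite{sato,kw1}, in which the intended
receiver is given the eavesdropper's observation and the correlation
between the two noises is chosen adversarially.  To show that the bound
is tight, \cite{kw2} obtains a saddle point from Sion's theorem,
combines the optimality conditions of the two players through a rank
argument, and treats singular noise covariances separately at each
step.  In \cite{oh}, the worst correlation is found by solving an
algebraic Riccati equation.

The shortest earlier proof known to us is that of Liu and Shamai
\cite{ls}, which uses the channel enhancement method of Weingarten,
Steinberg, and Shamai \cite{wss}.  It passes by a limiting argument to
invertible channel matrices, and works under a matrix covariance
constraint.  It then uses the Karush-Kuhn-Tucker (KKT) multipliers to
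reduce the intended receiver's noise, verifies that the new channel is
degraded and has the same Gaussian rate, and applies to that channel an
extremal inequality for a difference of entropies.  Its conclusion is
the Gaussian capacity formula rather than the saddle point
characterization.  Later treatments, some covering more general
broadcast problems, use the relation between information and estimation
\cite{bustin}, Fisher information \cite{eu}, joint triangularization
\cite{kkk}, or the factorization of concave envelopes \cite{gp}.

Our proof takes the noise correlation argument from \cite{kw1,kw2}.
From \cite{ls,wss} it takes the idea of building a stronger receiver
out of the KKT conditions.  What is new, to our knowledge, is the form
of that receiver.  It consists of the eavesdropper's own observation
and one further output $\rvv=\sqrt{\lambda}\,\rvx+\zv$, where $\lambda$
is the multiplier of the power constraint.  Degradedness then holds by
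construction.  The noise $\zv$ is chosen so that, under the best
Gaussian input, $\rvv$ is white and independent of the eavesdropper's
observation.  The only extremal property we then need is that white
Gaussian noise has the largest entropy for its power.  Tuning the noise
of a side signal so that a bound becomes tight is also the principle of
the ``smart genie'' for the interference channel \cite{av}.

Sections~\ref{sec:notation} and \ref{sec:model} fix the notation and
the model.  Section~\ref{sec:results} states the theorem, which is
\cite[Thm.~1]{kw2}, and Section~\ref{sec:analysis} proves it.
Section~\ref{sec:conclusion} closes with some remarks.

\section{Notation}
\label{sec:notation}

Matrices are bold capitals, and random variables and vectors are set in
sans-serif type.  The superscripts $\dagger$ and $\ddag$ denote the
conjugate transpose and the Moore-Penrose inverse, $\sigma_{\max}$ is
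the largest singular value, and $\preceq$ is the positive semidefinite
order.  Gaussian vectors are complex, have zero mean, and are jointly
circularly symmetric; $\CN(\bzero,\bK)$ is the law with covariance
$\bK$.  Logarithms are natural.

We write $\rvv^n$ for $(\rvv(1),\dots,\rvv(n))$.  The maximum entropy
inequality is used in the form
\begin{equation}
h(\rvv^n)\le n\log\det(\pi e\bM),\quad
\bM=\frac1n\sum_{t=1}^nE\bigl[\rvv(t)\rvv(t)^\dagger\bigr].
\label{eq:maxent}
\end{equation}
We also use that $\bA\bB$ and $\bB\bA$ have the same nonzero
eigenvalues, counted with multiplicity.

\section{Channel and System Model}
\label{sec:model}

The sender, intended receiver, and eavesdropper have $\Nt$, $\Nr$, and
$\Ne$ antennas.  At times $t=1,\dots,n$ the channel is
\begin{equation}
\begin{aligned}
\yr(t)&=\Hr\rvx(t)+\zr(t),\\
\ye(t)&=\He\rvx(t)+\ze(t).
\end{aligned}
\label{eq:channel}
\end{equation}
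The complex matrices $\Hr$ and $\He$ are fixed, known to everyone, and
of arbitrary rank.  Each noise vector is $\CN(\bzero,\bI)$, and the
noise is independent across time and of the input.

A code of rate $R$ maps a message $\rvm$, uniform on
$\lceil e^{nR}\rceil$ values, to an input $\rvx^n$, possibly at random,
subject to $\frac1n\sum_tE\|\rvx(t)\|^2\le P$, where $P>0$.  The rate
is achievable if, along some sequence of codes, the intended receiver's
error probability and the leakage $I(\rvm;\ye^n)/n$ both tend to zero.
The supremum of such rates is the secrecy capacity $C$.

The error probability depends only on the law of $(\rvm,\yr^n)$, and
the leakage only on that of $(\rvm,\ye^n)$.  We are therefore free to
take $(\zr,\ze)$ jointly Gaussian with any covariance of the form
\begin{equation*}
\bK_\bPh\triangleq
\begin{bmatrix}\bI&\bPh\\ \bPh^\dagger&\bI\end{bmatrix}\succeq\bzero .
\end{equation*}
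The admissible input covariances and noise cross-covariances form the
sets
\begin{align*}
\cKP&\triangleq\{\bK:\bK\succeq\bzero,\ \tr\bK\le P\},\\
\cKPh&\triangleq\{\bPh:\bK_\bPh\succeq\bzero\}
=\{\bPh:\sigma_{\max}(\bPh)\le1\}.
\end{align*}
For $\rvx\sim\CN(\bzero,\bK)$ and noise covariance $\bK_\bPh$, define
\begin{align*}
R_+(\bK,\bPh)&\triangleq I(\rvx;\yr|\ye)\in[0,\infty],\\
R_-(\bK)&\triangleq I(\rvx;\yr)-I(\rvx;\ye)\\
&=\log\frac{\det(\bI+\Hr\bK\Hr^\dagger)}{\det(\bI+\He\bK\He^\dagger)}.
\end{align*}
By the chain rule,
\begin{equation}
R_+(\bK,\bPh)=R_-(\bK)+I(\rvx;\ye|\yr)\ge R_-(\bK).
\label{eq:gap}
\end{equation}
The minimum mean-square error estimate of $\yr$ from $\ye$ has
coefficient matrix
\begin{equation}
\bTh(\bK,\bPh)\triangleq
(\Hr\bK\He^\dagger+\bPh)(\bI+\He\bK\He^\dagger)^{-1}.
\label{eq:theta}
\end{equation}

Apart from textbook facts, the only result we quote is the direct part
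of the wiretap coding theorem, applied to a Gaussian input.  Every
earlier proof uses it in the same way.

\begin{fact}[\cite{ck}; see \cite{bl} for continuous alphabets with a
cost constraint]
\label{fact:direct}
For every $\bK\in\cKP$, we have $C\ge R_-(\bK)$.
\end{fact}

\section{Summary of Main Results}
\label{sec:results}

A pair $(\bK',\bPh')\in\cKP\times\cKPh$ is a \emph{saddle point} if
\begin{equation*}
R_+(\bK,\bPh')\le R_+(\bK',\bPh')\le R_+(\bK',\bPh)
\end{equation*}
for all $\bK\in\cKP$ and $\bPh\in\cKPh$.

\begin{thm}[Khisti and Wornell \cite{kw2}]
\label{thm:main}
The following hold for the channel \eqref{eq:channel}.
\begin{enumerate}
\item[(a)] The secrecy capacity is
\begin{equation}
C=\min_{\bPh\in\cKPh}\max_{\bK\in\cKP}R_+(\bK,\bPh),
\label{eq:minimax}
\end{equation}
and there is a saddle point $(\oK,\oPh)$ with
\begin{equation*}
C=R_+(\oK,\oPh)=R_-(\oK).
\end{equation*}
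\item[(b)] If $C>0$, then every saddle point $(\bK',\bPh')$ has
$\bK'=\oK$, and hence $C=R_-(\bK')$.
\item[(c)] For every saddle point $(\bK',\bPh')$, we have $C=0$ if and
only if $\Hr=\bTh(\bK',\bPh')\He$.
\item[(d)] The function $R_+$ is concave in $\bK\in\cKP$ and convex in
$\bPh\in\cKPh$ (equivalently, in $\bK_\bPh$).
\end{enumerate}
\end{thm}

We add three comments.  First, by (a) and Fact~\ref{fact:direct}, a
wiretap code with input $\CN(\bzero,\oK)$ achieves capacity.  The
hypothesis $C>0$ in (b) is needed, and the proof in \cite{kw2} makes
the same distinction.  Indeed, for the scalar channel with $\Hr=0$ and
$\He=1$, every pair $(\bK,0)$ is a saddle point, while $R_-(\bK)<0$ for
$\bK>0$.

Second, the saddle point in (a) is obtained by taking $\oK$ to be any
maximizer of $R_-$ and computing $\oPh$ from it by the formula
\eqref{eq:phibar} below.  The converse uses only the KKT conditions at
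$\oK$.  It therefore also shows that every KKT point of $R_-$ is a
global maximizer, and that this point is unique when $C>0$.  This was
previously established by a direct matrix argument in \cite{mkjot}.

Third, the degradedness relation \cite[Property~1]{kw2}, which is the
main intermediate step of the original proof, becomes a consequence of
the theorem.

\begin{property}
\label{prop:degraded}
If $C>0$, then $(\bPh')^\dagger\Hr\bK'=\He\bK'$ at every saddle point
$(\bK',\bPh')$.
\end{property}

\section{MIMOME Secrecy Capacity Analysis}
\label{sec:analysis}

Section~\ref{sec:aux} constructs the auxiliary output, and
Section~\ref{sec:value} derives the capacity and the saddle point from
it.  The remaining assertions of Theorem~\ref{thm:main} are verified in
Sections~\ref{sec:properties} and \ref{sec:convex}.

Throughout, $\oK$ is a maximizer of the continuous function $R_-$ on
the compact set $\cKP$.  For $i\in\{\rr,\ee\}$, put
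\begin{equation*}
\bSi_i\triangleq\bI+\bH_i\oK\bH_i^\dagger,\qquad
\bF_i\triangleq\bSi_i^{-1/2}\bH_i ,
\end{equation*}
so that $R_-(\oK)=\log\det\bSi_\rr-\log\det\bSi_\ee$.  The rescaled
output $\bSi_i^{-1/2}\rvy_i$ has gain $\bF_i$ and noise covariance
\begin{equation}
\bSi_i^{-1}=\bI-\bF_i\oK\bF_i^\dagger .
\label{eq:white}
\end{equation}

\subsection{Construction of the Auxiliary Output}
\label{sec:aux}

Two lemmas are needed.  The first records the KKT conditions, and the
second reads them as a statement about channels.

\begin{lemma}
\label{lem:kkt}
There is a $\lambda\ge0$ with $\lambda\tr\oK=\lambda P$ such that the
matrix
\begin{equation*}
\bF\triangleq\begin{bmatrix}\Fe\\ \sqrt{\lambda}\,\bI_{\Nt}\end{bmatrix}
\end{equation*}
satisfies
\begin{equation}
\Fr^\dagger\Fr\preceq\bF^\dagger\bF,\qquad
\Fr^\dagger\Fr\oK=\bF^\dagger\bF\oK .
\label{eq:kkt}
\end{equation}
\end{lemma}

\begin{lemma}
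\label{lem:aux}
For some $\oPh\in\cKPh$, the channel \eqref{eq:channel} with noise
covariance $\bK_{\oPh}$ can be given a third output
\begin{equation*}
\rvv=\sqrt{\lambda}\,\rvx+\zv,
\end{equation*}
with $(\zr,\ze,\zv)$ Gaussian and independent of $\rvx$, such that
\begin{enumerate}
\item[(i)] $\yr$ is a linear function of $(\ye,\rvv)$ plus noise that
is independent of $(\rvx,\ye,\rvv)$;
\item[(ii)] $\cov(\zv)=\bI-\lambda\oK\succ\bzero$;
\item[(iii)] $h(\zv|\ze)=\Nt\log(\pi e)-R_-(\oK)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:kkt}]
The gradient of $R_-$ at $\oK$ is
$\bW\triangleq\Fr^\dagger\Fr-\Fe^\dagger\Fe$.  Since $\cKP$ is convex
and $\oK$ is a maximizer, $\tr(\bW\oK)\ge\tr(\bW\bK)$ for all
$\bK\in\cKP$.  Let $\lambda$ be the least nonnegative number with
$\bW\preceq\lambda\bI$.  Take $\bK=\bzero$ if $\lambda=0$, and
otherwise $\bK=P\be\be^\dagger$, where $\be$ is a unit eigenvector of
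$\bW$ with eigenvalue $\lambda$.  This gives $\tr(\bW\oK)\ge\lambda P$,
that is,
\begin{equation*}
\tr\bigl[(\lambda\bI-\bW)\oK\bigr]+\lambda(P-\tr\oK)\le0 .
\end{equation*}
Both terms are nonnegative, so both vanish.  If the product of two
positive semidefinite matrices has zero trace, it is zero; hence
$(\lambda\bI-\bW)\oK=\bzero$.  Finally,
$\lambda\bI-\bW=\bF^\dagger\bF-\Fr^\dagger\Fr$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:aux}]
In analogy with \eqref{eq:white}, set
\begin{equation*}
\bN\triangleq\bI-\bF\oK\bF^\dagger .
\end{equation*}
By the equality in \eqref{eq:kkt}, the matrices $\bF\oK\bF^\dagger$ and
$\Fr\oK\Fr^\dagger$ have the same nonzero eigenvalues.  By
\eqref{eq:white}, $\bN$ and $\bSi_\rr^{-1}$ therefore have the same
eigenvalues other than $1$, and so
\begin{equation}
\bN\succ\bzero,\qquad\det\bN=1/\det\bSi_\rr .
\label{eq:detN}
\end{equation}

The inequality in \eqref{eq:kkt} says that $\|\Fr\ba\|\le\|\bF\ba\|$
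for all vectors $\ba$.  Thus $\bF\ba\mapsto\Fr\ba$ is a well-defined
contraction on the range of $\bF$.  Extending it by zero on the
orthogonal complement gives a matrix $\bU=\Fr\bF^\ddag$ with
$\bU\bF=\Fr$ and $\sigma_{\max}(\bU)\le1$.  (This is the matrix case of
Douglas's lemma \cite{douglas}.)

Now take $\tilde\rvz\sim\CN(\bzero,\bN)$ and
$\rvw\sim\CN(\bzero,\bI-\bU\bU^\dagger)$, independent of each other and
of $\rvx$, and \emph{define} $\ye$, $\rvv$, and $\yr$ by
\begin{equation}
\begin{aligned}
\begin{bmatrix}\bSi_\ee^{-1/2}\ye\\ \rvv\end{bmatrix}
&=\bF\rvx+\tilde\rvz,\\
\bSi_\rr^{-1/2}\yr&=\bU(\bF\rvx+\tilde\rvz)+\rvw .
\end{aligned}
\label{eq:coupling}
\end{equation}
The diagonal blocks of $\bN$ are $\bSi_\ee^{-1}$ and $\bI-\lambda\oK$.
Hence $\bSi_\ee^{-1/2}\ye$ has gain $\Fe$ and noise covariance
$\bSi_\ee^{-1}$.  Likewise, $\bSi_\rr^{-1/2}\yr$ has gain $\bU\bF=\Fr$
and noise covariance
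\begin{equation*}
\bU\bN\bU^\dagger+\bI-\bU\bU^\dagger
=\bI-\Fr\oK\Fr^\dagger=\bSi_\rr^{-1}.
\end{equation*}
So $\yr$ and $\ye$ obey \eqref{eq:channel} with jointly Gaussian
noises, and we let $\oPh=E[\zr\ze^\dagger]$.

Statement (i) is the second line of \eqref{eq:coupling}, and (ii)
holds because $\cov(\zv)$ is the lower diagonal block of
$\bN\succ\bzero$.  For (iii), the upper block of $\tilde\rvz$ is
$\bSi_\ee^{-1/2}\ze$, so
\begin{align*}
h(\zv|\ze)&=\log\det(\pi e\bN)-\log\det(\pi e\bSi_\ee^{-1})\\
&=\Nt\log(\pi e)-R_-(\oK),
\end{align*}
where the second equality uses \eqref{eq:detN}.
\end{IEEEproof}

Although we do not need it, the correlation can be written out.  From
$\bU\bN=\Fr[(\bF^\dagger\bF)^\ddag-\oK]\bF^\dagger$ we obtain
\begin{equation}
\oPh=\Hr\Bigl[\bigl(\He^\dagger\bSi_\ee^{-1}\He+\lambda\bI\bigr)^\ddag
-\oK\Bigr]\He^\dagger .
\label{eq:phibar}
\end{equation}

\subsection{The Capacity and the Saddle Value: Proof of Part (a)}
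\label{sec:value}

One inequality yields both the converse and the saddle point.

\begin{prop}
\label{prop:bound}
Let the noise covariance be $\bK_{\oPh}$, and let $\rvx^n$ be any input
for which $\bQ\triangleq\frac1n\sum_tE[\rvx(t)\rvx(t)^\dagger]$ lies in
$\cKP$.  Then
\begin{equation}
I(\rvx^n;\yr^n|\ye^n)\le nR_-(\oK),
\label{eq:bound}
\end{equation}
and equality requires $\lambda(\bQ-\oK)=\bzero$.
\end{prop}

\begin{IEEEproof}
Use the channel of Lemma~\ref{lem:aux} independently at each time.  By
(ii), the average second-moment matrix of $\rvv^n$ is
$\bI+\lambda(\bQ-\oK)\succ\bzero$.  Therefore
\begin{align}
I(\rvx^n;\yr^n|\ye^n)
&\le I(\rvx^n;\rvv^n|\ye^n)\label{eq:step1}\\
&=h(\rvv^n|\ye^n)-n\,h(\zv|\ze)\notag\\
&\le h(\rvv^n)-n\,h(\zv|\ze)\label{eq:step2}\\
&\le nR_-(\oK)+n\log\det\bigl(\bI+\lambda(\bQ-\oK)\bigr),
\label{eq:step3}
\end{align}
where \eqref{eq:step1} is data processing with (i), \eqref{eq:step2}
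holds because conditioning reduces entropy, and \eqref{eq:step3}
follows from \eqref{eq:maxent} and (iii).  The eigenvalues $\mu_j$ of
the Hermitian matrix $\lambda(\bQ-\oK)$ sum to
$\lambda(\tr\bQ-P)\le0$, by Lemma~\ref{lem:kkt}.  Hence
$\sum_j\log(1+\mu_j)\le\sum_j\mu_j\le0$, and the first of these
inequalities is strict unless every $\mu_j$ is zero.
\end{IEEEproof}

The proof also explains the choice of $\bN$.  When
$\rvx\sim\CN(\bzero,\oK)$, the vector $\bF\rvx+\tilde\rvz$ has
covariance $\bI$.  So $\rvv$ is white and independent of $\ye$, and
nothing is lost in \eqref{eq:step2} or \eqref{eq:step3}.

Now let $R$ be achievable, and run the codes on the channel with noise
covariance $\bK_{\oPh}$.  Fano's inequality and the leakage condition
give the first line of
\begin{align*}
nR-o(n)&\le I(\rvm;\yr^n)-I(\rvm;\ye^n)\\
&\le I(\rvm;\yr^n|\ye^n)\\
&\le I(\rvx^n;\yr^n|\ye^n)\le nR_-(\oK).
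\end{align*}
The rest follows from the chain rule, the Markov chain
$\rvm\leftrightarrow\rvx^n\leftrightarrow(\yr^n,\ye^n)$, and
\eqref{eq:bound}.  With Fact~\ref{fact:direct}, we conclude that
$C=R_-(\oK)$.

Next, \eqref{eq:bound} with $n=1$ and \eqref{eq:gap} give
\begin{equation}
R_+(\bK,\oPh)\le C\le R_+(\oK,\bPh)
\label{eq:saddle}
\end{equation}
for all $\bK\in\cKP$ and $\bPh\in\cKPh$.  Thus $(\oK,\oPh)$ is a saddle
point with value $C$.  The inner maximum in \eqref{eq:minimax} is at
least $C$ for every $\bPh$ and equals $C$ at $\oPh$, which proves
\eqref{eq:minimax}.\hfill\IEEEQEDclosed

\subsection{Properties of Saddle Points: Proof of Parts (b) and (c)}
\label{sec:properties}

Let $(\bK',\bPh')$ be any saddle point.  By its definition and
\eqref{eq:saddle},
\begin{equation}
C\ge R_+(\bK',\oPh)\ge R_+(\bK',\bPh')\ge R_+(\oK,\bPh')\ge C,
\label{eq:chain}
\end{equation}
so all these quantities are equal.

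For (b), the equality $R_+(\bK',\oPh)=C$ and
Proposition~\ref{prop:bound} give $\lambda(\bK'-\oK)=\bzero$.  If
$\lambda=0$, then $\bN=\diag(\bSi_\ee^{-1},\bI)$, and \eqref{eq:detN}
gives $\det\bSi_\rr=\det\bSi_\ee$, that is, $C=0$.  So $C>0$ forces
$\lambda>0$, and hence $\bK'=\oK$.

For (c), fix any $(\bK,\bPh)$ and write $\bTh=\bTh(\bK,\bPh)$.
Multiplying \eqref{eq:theta} on the right by
$(\bI+\He\bK\He^\dagger)\He$ and rearranging gives
\begin{equation}
(\Hr-\bTh\He)(\bI+\bK\He^\dagger\He)=\Hr-\bPh\He .
\label{eq:identity}
\end{equation}
Both $\bI+\bK\He^\dagger\He$ and $\bI+\He^\dagger\He\bK$ are
invertible, since each has determinant $\det(\bI+\He\bK\He^\dagger)$.
For $\rvx\sim\CN(\bzero,\bK)$, the cross-covariance of $\yr$ and $\rvx$
given $\ye$ is
\begin{align*}
E\bigl[(\yr-\bTh\ye)\rvx^\dagger\bigr]
&=(\Hr-\bTh\He)\bK\\
&=(\Hr-\bPh\He)\bK(\bI+\He^\dagger\He\bK)^{-1},
\end{align*}
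by \eqref{eq:identity}.  Jointly Gaussian vectors are conditionally
independent exactly when their conditional cross-covariance vanishes,
so
\begin{equation}
I(\rvx;\yr|\ye)=0\iff(\Hr-\bPh\He)\bK=\bzero .
\label{eq:zero}
\end{equation}
By \eqref{eq:chain}, $C=\max_{\bK}R_+(\bK,\bPh')$.  Since $\cKP$
contains the invertible matrix $(P/\Nt)\bI$, \eqref{eq:zero} shows that
$C=0$ if and only if $\Hr=\bPh'\He$.  By \eqref{eq:identity}, this is
equivalent to $\Hr=\bTh(\bK',\bPh')\He$.\hfill\IEEEQEDclosed

Property~\ref{prop:degraded} follows as well.  If $C>0$, then
$R_+(\bK',\bPh')=R_-(\bK')$, so $I(\rvx;\ye|\yr)=0$ by \eqref{eq:gap}.
Now apply \eqref{eq:zero} with the two receivers exchanged, which
replaces $\bPh'$ by $(\bPh')^\dagger$.

\subsection{Convexity and Concavity: Proof of Part (d)}
\label{sec:convex}

Part (d) was not used above.  Its two halves are familiar (for the
convexity, see \cite{dc}), and both follow from one observation.  For a
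matrix $\bX\succ\bzero$ partitioned into $2\times2$ blocks, let
\begin{equation*}
g(\bX)\triangleq\log\det\bX-\log\det\bX_{22}.
\end{equation*}
Completing the square shows that the Schur complement of $\bX_{22}$ is
the least of the matrices $[\,\bI\ \ \bL\,]\bX[\,\bI\ \ \bL\,]^\dagger$
in the order $\preceq$, attained at $\bL=-\bX_{12}\bX_{22}^{-1}$.
Hence
\begin{equation*}
g(\bX)=\min_{\bL}\log\det
\bigl([\,\bI\ \ \bL\,]\bX[\,\bI\ \ \bL\,]^\dagger\bigr)
\end{equation*}
is a minimum of concave functions of $\bX$, and so is concave.

Let $\bH$ be $\Hr$ stacked above $\He$, and let $\bS=\bK^{1/2}$.  If
$\sigma_{\max}(\bPh)<1$, then $\bK_\bPh\succ\bzero$ and
\begin{align}
&R_+(\bK,\bPh)\notag\\
&\quad=\log\frac{\det(\bK_\bPh+\bH\bK\bH^\dagger)}
{\det\bK_\bPh\,\det(\bI+\He\bK\He^\dagger)}\notag\\
&\quad=g(\bK_\bPh+\bH\bK\bH^\dagger)-\log\det\bK_\bPh
\label{eq:concave}\\
&\quad=-g\left(\begin{bmatrix}\bI&\bS\bH^\dagger\\
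\bH\bS&\bK_\bPh+\bH\bK\bH^\dagger\end{bmatrix}\right)\notag\\
&\qquad\quad-\log\det(\bI+\He\bK\He^\dagger).
\label{eq:convex}
\end{align}
In \eqref{eq:concave} the lower block is $\bI+\He\bK\He^\dagger$.  In
\eqref{eq:convex} the block matrix is positive definite with
determinant $\det\bK_\bPh$, because the Schur complement of its upper
block is $\bK_\bPh$.  The argument of $g$ is affine in $\bK$ in
\eqref{eq:concave}, and affine in $\bPh$ in \eqref{eq:convex}.  So
$R_+$ is concave in $\bK$ and convex in $\bPh$ where
$\sigma_{\max}(\bPh)<1$.

On all of $\cKP\times\cKPh$, the Appendix shows that
\begin{equation}
R_+(\bK,\bPh)=\lim_{\theta\uparrow1}R_+(\bK,\theta\bPh).
\label{eq:limit}
\end{equation}
Concavity and convexity are preserved by pointwise limits in
$[0,\infty]$.  This proves (d) and completes the proof of
Theorem~\ref{thm:main}.\hfill\IEEEQEDclosed

\section{Concluding Remarks}
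\label{sec:conclusion}

In rescaled coordinates, the KKT conditions \eqref{eq:kkt} have a
direct meaning.  The inequality says that the intended receiver can be
simulated from the eavesdropper's observation and one extra output.
The equality says that the extra output has a valid noise covariance
and carries, given the eavesdropper's observation, exactly the rate
$R_-(\oK)$.  The power constraint then bounds the entropy of that
output for every input distribution, and the converse follows.

We have kept to the sum-power constraint of \cite{kw2}, whereas channel
enhancement \cite{ls} also covers matrix covariance constraints.  Under
other constraints, the natural substitute for $\lambda\bI$ is a matrix
multiplier.  Part (b) should not be expected to carry over, in view of
the per-antenna example in \cite{mot}.  It would also be of interest to
know whether a white auxiliary output can shorten the converses for
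Gaussian channels with several intended receivers \cite{eu,gp}.

\appendix[Proof of \eqref{eq:limit}]

Since $I(\rvx;\ye)$ is finite and does not depend on $\bPh$, it is
enough to consider $I(\rvx;\yr,\ye)$.  Let $\be_j$ be an orthonormal
basis of eigenvectors of $\bK_\bPh$, with eigenvalues $\nu_j\ge0$.
Write $\rvx=\bS\rvs$ with $\rvs\sim\CN(\bzero,\bI)$, and put
$\ba_j=\bS\bH^\dagger\be_j$.  In this basis, the $j$th coordinate of
$(\yr,\ye)$ is $\ba_j^\dagger\rvs$ plus noise of variance $\nu_j$, and
these noises are independent.  Hence
\begin{equation}
I(\rvx;\yr,\ye)=\log\det\Bigl(\bI+
\sum_{j:\,\ba_j\ne\bzero}\frac{\ba_j\ba_j^\dagger}{\nu_j}\Bigr).
\label{eq:eig}
\end{equation}
The value is $+\infty$ if some term has $\nu_j=0$, for then a
nondegenerate Gaussian variable is observed without noise.

Because $\bK_{\theta\bPh}=\theta\bK_\bPh+(1-\theta)\bI$, replacing
$\bPh$ by $\theta\bPh$ leaves each $\ba_j$ unchanged and replaces
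$\nu_j$ by $\theta\nu_j+1-\theta$.  If every $\nu_j$ in the sum is
positive, \eqref{eq:limit} follows by continuity.  If some term has
$\nu_j=0$, the expression for $\theta\bPh$ is at least
$\log(1+\|\ba_j\|^2/(1-\theta))$, and both sides of \eqref{eq:limit}
are infinite.

Formula \eqref{eq:eig} also shows that $R_+(\cdot,\bPh)$ is either
continuous on $\cKP$ or infinite at $(P/\Nt)\bI$, so the inner maximum
in \eqref{eq:minimax} is attained for every $\bPh$.\hfill\IEEEQEDclosed

\end{document}
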